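\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}
\title[The $\Phi$-function and Hessian quartic surfaces]{The Borcherds $\Phi$-function and the moduli space of Hessian quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kond\=o's theorem that the 15 products $(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)$ in the Sylvester coefficients of a cubic surface correspond to automorphic forms of weight 8. Each factor $\lambda_i-\lambda_j$ already corresponds to a form of weight 4, which is a restriction of the Borcherds $\Phi$-function. The proof also corrects the formula for the zeros of the 15 forms on the whole period domain.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Kond\=o relating automorphic forms to the coefficients of a cubic surface. Consider the cubic surfaces in Sylvester form
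$$\sum_{i=1}^5 \lambda_ix_i^3=0,\qquad \sum_{i=1}^5 x_i=0,$$
and let $\Lambda\subset{\bf P}^4$ be the set of those $\lambda$ with $\lambda_1\cdots\lambda_5\ne0$ for which the surface is smooth. The Hessian of such a surface is birational to a $K3$ surface. Periods identify $\Lambda$ with an open set in an arithmetic quotient of the 4-dimensional domain $\calD(M)$ of type IV, where $M=U\oplus U(2)\oplus A_2(2)$ (Dolgachev, Keum \cite{DK}, Koike \cite{Koi}).

Kond\=o constructed 15 holomorphic automorphic forms $F_V|M$ of weight 8 on $\calD(M)$. His main theorem says that their divisors on $\Lambda$ are those of $(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)$, with $i,j,k,l$ distinct (\cite{Kon}, Theorem 6.2; we always refer to the arXiv version). His proof, the only one we know of, passes through Enriques surfaces. It starts from the forms $F_V$ of \cite{Kon1}, which vanish identically on $\calD(M)$ and must be divided by linear forms before they are restricted. The zeros are then interpreted by means of elliptic fibrations on an Enriques surface and of the transcendental lattices computed by Dardanelli and van Geemen \cite{DvG}.

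We treat one factor $\lambda_i-\lambda_j$ at a time, in two steps. First, a reflection of $M$ in a vector of $M^*$ of norm $-1$ or $-1/3$ acts on $\Lambda$ as a transposition. Its mirror can therefore meet $\Lambda$ only where $\lambda_i=\lambda_j$, and this identifies the Heegner divisors we need (Proposition \ref{heegner}). Second, the inclusion $A_2(2)\subset E_8$ puts $M$ inside $U\oplus U(2)\oplus E_8$, which carries Borcherds' form $\Phi$ of weight 4. The ordinary restriction of $\Phi$ is non-zero, and its divisor on $\Lambda$ is that of one difference $\lambda_i-\lambda_j$ (Theorem \ref{four}). Products of two such forms are the 15 forms of weight 8 (Theorem \ref{eight}). The substantial inputs are $\Phi$, the Torelli theorem and the isomorphism class of $M$. The argument uses no Enriques involution, no elliptic fibration, no transcendental lattice of a special subfamily, and none of the forms $F_V$.

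Once this proof is complete, we check that our forms are Kond\=o's up to constants, so that his theorem follows exactly as he states it (Theorem \ref{compare}). One statement in \cite{Kon} needs a correction. The divisor on $\calD(M)$ given in its Theorem 6.1 omits a Heegner divisor which occurs with multiplicity 3. This divisor does not meet $\Lambda$, so the main theorem is unaffected (Remark \ref{correction}).

We close with the earlier work nearest to ours. Lemma \ref{torelli} is a form of Koike's theorem (\cite{Koi}, Theorem 2.1), and the two lines in Lemma \ref{eckardt} come from \cite{DvG}, \S 2 and are also used in \cite{Kon}. We prove both lemmas in full. Restricting $\Phi$ is a known device. Kond\=o (\cite{Kon}, Remark 6.4) restricts it along a different embedding of $\calD(M)$ and obtains the divisor of nodal cubic surfaces. Kawaguchi, Mukai and Yoshikawa \cite{KMY} restrict it to the period domain of six lines in a plane and obtain theta functions. Our embedding factors through $U\oplus U(2)\oplus D_4$, for which Wang and Williams \cite{WW} studied ten Borcherds products of weight 4.

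\section{Preliminaries}\label{prelim}

Our notation follows \cite{Kon}. Root lattices are negative definite, $U$ is the hyperbolic plane, and $L(m)$ is $L$ with its form multiplied by $m$. An even lattice $L$ has the discriminant group $A_L=L^*/L$, with quadratic form $q_L:A_L\to{\bf Q}/2{\bf Z}$. The isometries of $L$ acting trivially on $A_L$ form the normal subgroup $\tilde{\rm O}(L)$ of ${\rm O}(L)$.

Suppose that $P\oplus Q$ has finite index in $L$. Then
\begin{equation}\label{extend}
g\in\tilde{\rm O}(P)\quad\Longrightarrow\quad g\oplus 1_Q\in\tilde{\rm O}(L),
\end{equation}
because $P\oplus Q\subset L\subset L^*\subset P^*\oplus Q^*$. Suppose in addition that $L$ is unimodular and that $P$ and $Q$ are primitive. Then $L/(P\oplus Q)$ is the graph of an isomorphism $(A_P,q_P)\cong(A_Q,-q_Q)$. A pair of isometries of $P$ and $Q$ extends to $L$ exactly when their actions agree under this isomorphism (Nikulin \cite{N}, \S\S 1.5, 1.6).

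For $L$ of signature $(2,n)$ with $n\ge3$, put
$$\calD(L)=\{[\omega]\in{\bf P}(L\otimes{\bf C})\ |\ \langle\omega,\omega\rangle=0,\ \langle\omega,\bar\omega\rangle>0\}.$$
A non-zero vector $r\in L^*$ defines a hyperplane section $r^\perp$ of $\calD(L)$, which is non-empty if and only if $r^2<0$. An {\it automorphic form} of weight $k$ is a holomorphic function on the affine cone over $\calD(L)$ which is homogeneous of degree $-k$ and invariant under $\tilde{\rm O}(L)$. All our lattices of signature $(2,n)$ have a summand $U$, and $-1_U\oplus1\in\tilde{\rm O}(L)$ exchanges the two components of $\calD(L)$. So it is equivalent to work with one component and its stabilizer. By the Koecher principle, automorphic forms are holomorphic at the cusps, and those of weight 0 are constant.

\section{The Hessians of cubic surfaces}

Let $\lambda\in\Lambda$ and $\mu_i=1/\lambda_i$. In ${\bf P}^3=\{\sum x_i=0\}$ the Hessian quartic $H_\lambda$ has the equation
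\begin{equation}\label{hessian}
\sum_{i=1}^5\mu_i\prod_{j\ne i}x_j=0.
\end{equation}
It contains the ten edges $l_{ij}=\{x_i=x_j=0\}$ of the pentahedron $x_1\cdots x_5=0$. Its only singularities are ordinary nodes at the ten vertices $p_{ijk}$ (Segre \cite{Se}, Chap. IV). Blowing up the vertices gives a smooth family of $K3$ surfaces $X_\lambda$ over $\Lambda$. We call the strict transforms $L_{ij}$ of the edges and the exceptional curves $E_{ijk}$ the {\it twenty curves}.

Fix a general member $X$ of the family and put $L=H^2(X,{\bf Z})$. By Dolgachev and Keum \cite{DK}, the twenty curves generate the Picard lattice $N$ of $X$, and
$$M:=N^\perp\cong U\oplus U(2)\oplus A_2(2).$$
The plane $x_1=0$ cuts $H_\lambda$ in four edges, so the hyperplane class $h=\sum L_{1j}+\sum E_{1jk}$ lies in $N$.

A {\it marking} of $X_\lambda$ is an isometry $H^2(X_\lambda,{\bf Z})\to L$ which sends each of the twenty curves to the curve of the same name. The image of $H^{2,0}(X_\lambda)$ is then a point of $\calD(M)$, called a {\it period} of $\lambda$. Two markings differ by an element of $\tilde{\rm O}(M)$.

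\subsection{Lemma}\label{eckardt}
{\it Let $\lambda$ be a general point of the hyperplane $\lambda_i=\lambda_j$. Then each period of $\lambda$ is orthogonal to a vector $r\in M^*$ with $r^2=-1$.}

\begin{proof}
Say $\lambda_1=\lambda_2$. On the plane $x_1+x_2=x_3+x_4+x_5=0$ the equation (\ref{hessian}) becomes
$$x_1^2\,(\mu_3x_4x_5+\mu_4x_3x_5+\mu_5x_3x_4)=0.$$
For general $\mu_3,\mu_4,\mu_5$ the second factor defines two distinct lines through $p_{345}$. Neither lies in a face of the pentahedron, so each meets the pentahedron only at $p_{345}$ and at a point of $l_{12}$ which is not a vertex. The blow-up separates distinct lines through $p_{345}$. Hence the strict transforms $C^+$ and $C^-$ are disjoint $(-2)$-curves, each meeting $E_{345}$ and $L_{12}$ once and missing the other eighteen curves. Thus $C^+-C^-\in M$. The plane section shows that $C^++C^-\in h+N=N$. Therefore $r=(C^+-C^-)/2$ is the orthogonal projection of $C^+$ to $M\otimes{\bf Q}$, and so $r\in M^*$. It has norm $-1$, and it is orthogonal to the period because it is algebraic.
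\end{proof}

\section{Discriminant quadratic form}\label{disc}

Write $A_M=B\oplus\langle c\rangle$, where $B\cong({\bf Z}/2{\bf Z})^4$, and $c$ has order 3 and norm $-4/3$. Let $e,f$ be the standard basis of $U(2)$, and put $b_0=(e+f)/2\in B$. The non-zero isotropic vectors of $B$ are $e/2$, $f/2$ and the three sums of $b_0$ with an element of order 2 of $A_{A_2(2)}$. These five vectors span $B$, so
\begin{equation}\label{order}
|{\rm O}(B)|\le120.
\end{equation}
The other ten non-zero vectors, among them $b_0$, have norm 1. Each such $b$ defines an involution
$$\tau_b(x)=x+2\langle x,b\rangle b$$
in ${\rm O}(B)$. These ten involutions are distinct, and $g\tau_bg^{-1}=\tau_{g(b)}$ for $g\in{\rm O}(B)$.

\subsection{Lemma}\label{reflection}
{\it Let $r\in M^*$ and $r^2=-1/d$, where $d=1$ or $3$. Then $b=dr\bmod M$ is a vector of norm $1$ in $B$. The reflection in $r$ belongs to ${\rm O}(M)$ and acts on $B$ as $\tau_b$.}

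\begin{proof}
The norm $(dr)^2=-d$ is an odd integer, which gives the first assertion. The reflection is $x\mapsto x+\langle2x,r\rangle\,dr$. It preserves $M$ because $2dr\in M$. If $x$ represents an element of $B$, then $\langle2x,r\rangle$ is an integer of the same parity as $\langle2x,dr\rangle$.
\end{proof}

\section{Periods and Heegner divisors}

For $b\in B$ of norm 1, define two reduced divisors on $\calD(M)$ by
$$\calH_b=\bigcup_{r^2=-1,\ r\equiv b}r^\perp,\qquad
\calH'_b=\bigcup_{r^2=-1/3,\ 3r\equiv b}r^\perp,$$
where $r\in M^*$ and the congruences are modulo $M$. Both unions are locally finite. They have no common component, since 3 is not a rational square. In the notation of \cite{Kon} they are $\calH_{b,-1}$ and $\calH_{b+c,-1/3}$.

A permutation $\sigma\in{\mathfrak S}_5$ of the coordinates gives an isomorphism $X_\lambda\to X_{\sigma\lambda}$ which permutes the names of the twenty curves. So ${\mathfrak S}_5$ acts on $N$, fixing $h$. Through $A_N\cong A_M$ we obtain a homomorphism
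$$\rho:{\mathfrak S}_5\to{\rm O}(B).$$

\subsection{Lemma}\label{torelli}
{\it Suppose that $g\in{\rm O}(M)$ acts on $B$ as $\rho(\sigma)$ and sends a period of $\lambda$ to a period of $\lambda'$. Then $\lambda'=\sigma\lambda$.}

\begin{proof}
The isometry $-1$ acts trivially on $B$ and on $\calD(M)$, and sends $c$ to $-c$. After changing the sign of $g$ if necessary, $g$ and $\sigma$ act in the same way on $A_M\cong A_N$, so $(\sigma,g)$ extends to $L$. Through the markings this gives a Hodge isometry $H^2(X_\lambda,{\bf Z})\to H^2(X_{\lambda'},{\bf Z})$. It preserves $mh-\sum E_{ijk}$, which is ample on both surfaces for large $m$. By the Torelli theorem \cite{PS}, a Hodge isometry taking an ample class to an ample class comes from an isomorphism $X_\lambda\to X_{\lambda'}$.

This isomorphism preserves $h$, so it is induced by a projective transformation of ${\bf P}^3$. A $(-2)$-curve is determined by its class, so the transformation sends $l_{ij}$ to $l_{\sigma(i)\sigma(j)}$, and hence the face $x_i=0$ to the face $x_{\sigma(i)}=0$. A projective transformation is determined by the images of five planes in general position. Ours is therefore the permutation $\sigma$, and $H_{\lambda'}=H_{\sigma\lambda}$. Restricting (\ref{hessian}) to the five faces recovers the $\mu_i$, so $\lambda'=\sigma\lambda$.
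\end{proof}

Over a small open set $W\subset\Lambda$, parallel transport provides markings and hence a holomorphic period map $\varphi:W\to\calD(M)$. By the case $\sigma=1$ of Lemma \ref{torelli}, distinct points of $\Lambda$ have periods which are distinct modulo $\tilde{\rm O}(M)$. In particular $\varphi$ is an injective holomorphic map of 4-dimensional manifolds, so it is an isomorphism onto an open set. This identifies $\Lambda$ with an open set of $\calD(M)/\tilde{\rm O}(M)$. An invariant divisor on $\calD(M)$ is restricted to $\Lambda$ by pulling it back under the maps $\varphi$, and reduced divisors stay reduced.

\subsection{Proposition}\label{heegner}
{\it The ten vectors of norm $1$ in $B$ can be labelled $b_{ij}=b_{ji}$ $(i\ne j)$ so that, on $\Lambda$,
$$\calH_{b_{ij}}=(\lambda_i-\lambda_j),\qquad \calH'_{b_{ij}}=0.$$
Two different vectors $b_{ij}$, $b_{kl}$ are orthogonal if and only if $i,j,k,l$ are distinct. The group ${\rm O}(M)$ permutes the ten vectors transitively.}

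\begin{proof}
If $\rho(\sigma)=1$, then Lemma \ref{torelli} with $g=1$ shows that $\sigma$ fixes every $\lambda$. So $\rho$ is injective, and it is an isomorphism by (\ref{order}). The $\tau_b$ form a set of ten involutions closed under conjugation, and the two classes of involutions in ${\mathfrak S}_5$ have 10 and 15 elements. Hence the $\tau_b$ correspond to the transpositions. Define $b_{ij}$ by $\tau_{b_{ij}}=\rho((ij))$. Vectors $b,b'$ are orthogonal exactly when $\tau_b$ fixes $b'$, that is, when $\tau_b$ and $\tau_{b'}$ commute. This proves the second assertion.

A point of $\calH_{b_{ij}}\cup\calH'_{b_{ij}}$ is fixed by a reflection acting on $B$ as $\rho((ij))$, by Lemma \ref{reflection}. If the point is a period of $\lambda$, then $(ij)$ fixes $\lambda$ by Lemma \ref{torelli}. Since no coordinate of $\lambda$ is zero, we obtain
\begin{equation}\label{inclusion}
\calH_{b_{ij}}\cup\calH'_{b_{ij}}\subset\{\lambda_i=\lambda_j\}\quad\text{on }\Lambda.
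\end{equation}
Conversely, a general point of $\{\lambda_i=\lambda_j\}$ lies on some $\calH_b$ by Lemma \ref{eckardt}, and (\ref{inclusion}) forces $b=b_{ij}$. As $\calH_{b_{ij}}$ is closed and reduced, it equals $(\lambda_i-\lambda_j)$ on $\Lambda$. Now (\ref{inclusion}) says that $\calH'_{b_{ij}}\subset\calH_{b_{ij}}$ on each open set $\varphi(W)$. The two divisors have no common component, so $\calH'_{b_{ij}}$ misses $\varphi(W)$.

Finally, each $\calH_b$ is non-empty, so each $\tau_b$ lifts to ${\rm O}(M)$ by Lemma \ref{reflection}. The $\tau_b$ generate $\rho({\mathfrak S}_5)$, which is transitive on the $b_{ij}$.
\end{proof}

\section{Automorphic forms}

Put $T=U\oplus U(2)\oplus E_8$. We use the following theorem of Borcherds (\cite{B0}; \cite{B}, Example 13.7): {\it there is an automorphic form $\Phi$ of weight $4$ on $\calD(T)$, with respect to $\tilde{\rm O}(T)$, such that}
\begin{equation}\label{phi}
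(\Phi)=\sum_{t\in T^*/\pm1,\ t^2=-1}t^\perp.
\end{equation}
In \cite{B0} the lattice appears as $T^*(2)$. The statement above, with trivial character, is the case $T\cong U\oplus U\oplus D_8$ of Gritsenko \cite{G}, Theorem 3.2. (By \cite{GHS} the only other possible character is $\det$, which would force $\Phi$ to vanish on the mirrors of the $(-2)$-vectors of $T$.)

\subsection{Theorem}\label{four}
{\it For each $b\in B$ of norm $1$ there is a holomorphic automorphic form $G_b$ of weight $4$ on $\calD(M)$, with respect to $\tilde{\rm O}(M)$, such that}
$$(G_b)=\calH_b+3\calH'_b.$$

\begin{proof}
Since ${\rm O}(M)$ normalizes $\tilde{\rm O}(M)$ and is transitive on the ten vectors, it suffices to treat $b=b_0$. Realize $E_8$ as the set of $y\in{\bf Z}^8\cup({\bf Z}+\frac12)^8$ with even coordinate sum, with norm $-\sum y_i^2$. The vectors
$$(2,0,0,0,0,0,0,0),\qquad(-1,1,1,1,0,0,0,0)$$
span a primitive sublattice $A_2(2)$, whose orthogonal complement is
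$$K=\{y\in E_8\ |\ y_1=y_2+y_3+y_4=0\}=A_2\oplus D_4.$$
This embeds $M$ in $T$ with complement $K$. Let $G_{b_0}$ be the restriction of $\Phi$ to the cone over $\calD(M)$. It has weight 4, and it is $\tilde{\rm O}(M)$-invariant by (\ref{extend}).

The vectors of odd norm in $T^*$ form the coset $b_0+T$. Write a vector $t$ of (\ref{phi}) as $r+s$, with $r\in M^*$ and $s\in K^*$. Its component in $U(2)^*$ is non-zero, so $r\ne0$. Hence $t^\perp$ cuts $\calD(M)$ in the divisor $r^\perp$, which is non-empty exactly when $s^2>-1$. Non-zero vectors of $D_4^*$ have norm at most $-1$. In $A_2^*$, each non-zero class modulo $A_2$ contains three vectors of norm $-2/3$, and all other non-zero vectors have norm at most $-2$. The gluing in $E_8$ matches these two classes with $\pm c$. So there are two cases.
\begin{enumerate}
\item $s=0$, and $r$ is any vector of norm $-1$ in $b_0+M$.
\item $s^2=-2/3$, and $r$ is any vector of norm $-1/3$ in $b_0\pm c+M$. Each such $r$ occurs with three vectors $s$.
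\end{enumerate}
The first case contributes $\calH_{b_0}$, and the second contributes $3\calH'_{b_0}$.
\end{proof}

For each of the 15 unordered pairs of disjoint sets $\{i,j\}$, $\{k,l\}$, put $F_{ij,kl}=G_{b_{ij}}G_{b_{kl}}$. Theorem \ref{four} and Proposition \ref{heegner} give the main result at once.

\subsection{Theorem}\label{eight}
{\it The $F_{ij,kl}$ are $15$ holomorphic automorphic forms of weight $8$ with respect to $\tilde{\rm O}(M)$. On $\calD(M)$ we have
\begin{equation}\label{full}
(F_{ij,kl})=\calH_{b_{ij}}+\calH_{b_{kl}}+3\calH'_{b_{ij}}+3\calH'_{b_{kl}},
\end{equation}
and on $\Lambda$ we have}
$$(F_{ij,kl})=((\lambda_i-\lambda_j)(\lambda_k-\lambda_l)).$$

\medskip

The rest of the note identifies these forms with those of \cite{Kon}, whose definition we now recall. The surface $X$ has an Enriques involution exchanging $L_{ij}$ and $E_{kmn}$ for complementary indices \cite{DK}. Its anti-invariant lattice $L_-\cong U\oplus U(2)\oplus E_8(2)$ contains $M$. Let $R$ be the orthogonal complement of $M$ in $L_-$. As Kond\=o observes, the classes $E_{kmn}-L_{ij}$ for $ij=14,23,45,12,34,13$ span a copy of $E_6(2)$ in $R$. Since $48\cdot192=3^2\cdot2^{10}$, the lattice $M\oplus E_6(2)$ has index 3 in $L_-$, and since $9\nmid192$ we have $R=E_6(2)$. Thus, if $B_R$ is the 2-part of $A_R$, the map $r+s\mapsto(3r,3s)$, with $r\in M^*$ and $s\in R^*$, identifies $A_{L_-}$ with $B\oplus B_R$.

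Let $V_R\subset B_R$ be spanned by three distinct, mutually orthogonal vectors of norm 1, and let $V$ be spanned by $V_R$ and an orthogonal pair $b_{ij},b_{kl}$. The form $F_V$ of \cite{Kon1} has weight 4 with respect to $\tilde{\rm O}(L_-)$. Its divisor is the sum of the $t^\perp$ over the pairs $\pm t\in L_-^*$ of norm $-1$ with class in $V$. One obtains $F_V|M$ by dividing $F_V$ by $\langle\omega,t\rangle$ for each such pair orthogonal to $M$, and restricting to $\calD(M)$. The result is $\tilde{\rm O}(M)$-invariant by (\ref{extend}).

\subsection{Theorem}\label{compare}
{\it The form $F_V|M$ is a non-zero constant multiple of $F_{ij,kl}$. In particular it has weight $8$, and its divisor on $\Lambda$ is $((\lambda_i-\lambda_j)(\lambda_k-\lambda_l))$.}

\begin{proof}
The non-zero vectors $s$ of $R^*\cong E_6^*(1/2)$ with $s^2\ge-1$ are 27 pairs $\pm s$ of norm $-2/3$ and 36 pairs of norm $-1$. They come from the minimal weights and the roots of $E_6$. Non-zero vectors of $2R^*$ have norm at most $-8/3$, whereas $(s+s')^2+(s-s')^2\ge-4$ for any two of these vectors. So the 63 pairs are non-zero and distinct modulo $2R^*$, and $s\mapsto3s$ maps them bijectively onto $B_R\setminus\{0\}$. The pairs of norm $-2/3$ go to the isotropic vectors. The norm modulo 2 is a non-zero linear form on $V_R$. Hence three pairs of norm $-2/3$ and four pairs of norm $-1$ go to $V_R$.

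Let $t^\perp$, with $t=r+s$, be a component of $(F_V)$ which meets $\calD(M)$. Then $r=0$ or $r^2<0$, so there are three cases.
\begin{enumerate}
\item $r=0$ and $s^2=-1$. There are four such pairs, so $F_V|M$ has weight $4+4=8$.
\item $s=0$ and $r^2=-1$. These vectors contribute $\calH_{b_{ij}}+\calH_{b_{kl}}$.
\item $s^2=-2/3$ and $r^2=-1/3$, with $3r\equiv b_{ij}$ or $b_{kl}$.
\end{enumerate}
In the last case $r$ and $s$ both have non-zero components of order 3 in the discriminant groups, and so does a generator of $L_-/(M\oplus R)$ in both $A_M$ and $A_R$. Each of $r,s$ therefore pairs with this generator to $\pm1/3$ modulo ${\bf Z}$. So for every such $r$ and each of the three pairs $\pm s$, exactly one of $r\pm s$ lies in $L_-^*$. This case contributes $3\calH'_{b_{ij}}+3\calH'_{b_{kl}}$.

Thus $F_V|M$ and $F_{ij,kl}$ have the same weight and the same divisor. Their quotient is constant by the Koecher principle.
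\end{proof}

\subsection{Remark}\label{correction}
{\it Theorem $6.1$ of {\rm \cite{Kon}} gives the divisor of $F_V|M$ on $\calD(M)$ as $\calH_{b_{ij}}+\calH_{b_{kl}}$. The computation there allows only components $s\in\frac12R$, and so misses case $(3)$ above. By {\rm (\ref{full})}, that formula holds away from the divisors $\calH'_b$, and in particular on $\Lambda$. No form of weight $8$ has this divisor on all of $\calD(M)$. Indeed, $A_2(2)^*$ contains vectors of norm $-1/3$, so the $\calH'_b$ are non-empty by transitivity. Dividing $F_{ij,kl}$ by such a form would then give a non-constant automorphic form of weight $0$. Geometrically, the omitted divisors belong to the cubic surfaces without a Sylvester form {\rm (\cite{DvG}, \S 5)}.}

\end{document}
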